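# Geometric mutual information at the Shannon point of the critical Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometric mutual information of a critical 2d classical model is known for Rényi index $n>1$. The known formulas have a pole at $n=1$, the case of Shannon's mutual information. We compute it at $n=1$ for the Ising model. For a rectangle cut into two rectangles it is $\pm\nu\Lambda^2$, where $2\Lambda$ is the hyperbolic length of the cut and $\nu=0.05869\ldots$ is given in closed form. For a cut through the middle we obtain the complete shape function. The same calculation yields the coefficient $-0.02934(5)$ found numerically in open Ising chains, and reduces the Shannon mutual information coefficient $b_1$ to a single integral equation.

**Introduction.**—The mutual information between two parts of a classical spin system grows with the length of the cut. At a critical point the correction to this boundary law is universal. Stéphan, Inglis, Fendley and Melko [1] called it the geometric mutual information (GMI) $\mathcal G_n$, and expressed it for rectangles through the central charge and Dedekind's function. Their argument needs $n>1$, so that one side of the cut is driven off criticality. They left the limit $n\to1$ open.

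This limit is known to be singular for the Ising model [2]. Stéphan [3] found numerically that the Shannon entropy of an open chain contains a squared logarithm with coefficient $b'=-0.02934(5)$. He also found that a block of $\ell$ sites in the bulk carries a term $(b_1/8)\log\ell$, with $b_1=0.4801629(2)$.

Two recent papers come closest to the present one. Khanna, Murciano and Vasseur [4] identified the domain wall as the operator that is marginal at $n=1$, and expanded the entropy of a ring in its coupling. Rajabpour [5] obtained an exact random-graph representation and, under stated assumptions, a linked expansion for $b_1$. Both give series, and both concern systems without an external boundary.

Here we determine $\mathcal G_1$ for an $L_x\times L_y$ rectangle cut at height $L_A$. Let $\kappa=+1$ for free and $\kappa=-1$ for fixed external spins. Let $r(x)$ be the conformal radius of the rectangle at the point $x$ of the cut. Then

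$$
\mathcal G_1=\kappa\nu\Lambda^2+O(1),\qquad \Lambda=\int_{r>\xi}\frac{dx}{r(x)},\tag{1}
$$

where $\xi$ is a microscopic length. To give the amplitude, let $W$ be Lambert's function, $W(t)e^{W(t)}=t$, and set $\omega=W(2\pi z/\cos^2\varphi)$. Then

$$
\nu=\frac1\pi\int_0^{\pi/2}\frac{\omega\,d\varphi}{(1+\omega)^3},
\qquad\text{with $z$ fixed by}\qquad
\frac1\pi\int_0^{\pi/2}\frac{\omega\,d\varphi}{1+\omega}=\frac14 .\tag{2}
$$

For $L_A=L_y/2$ we also obtain the finite part,

$$
\mathcal G_1=\kappa\nu\left[\log^2\frac{2L_x}{k'K\xi}-\operatorname{artanh}^2k\right]+C+o(1).\tag{3}
$$

Here $k$ is the elliptic modulus with $K'/K=L_y/L_x$, and $k'=\sqrt{1-k^2}$. The non-universal constants $\xi$ and $C$ depend on neither size nor shape. Our formula for $b_1$ is Eq. (19).

As in Ref. [1], we pass from the lattice to the continuum by a renormalization-group argument, which is not a rigorous proof for the lattice model. The continuum problem is then solved without expanding in the coupling.

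**Shannon mutual information.**—Call the two parts $A$ and $B$, and write

$$
I_1=S(A)+S(B)-S(A\cup B)=a_1L_x+\mathcal G_1 .
$$

Let $\sigma$ be the last row of spins in $A$, and $\sigma'$ the first row in $B$. With nearest-neighbor couplings, the rest of $A$, $\sigma$, $\sigma'$ and the rest of $B$ form a Markov chain. Hence [6]

$$
I_1=S(\sigma)+S(\sigma')-S(\sigma,\sigma').\tag{4}
$$

The three terms are three lattice versions of the entropy of one line. Their universal parts are equal and enter with total weight one. It therefore suffices to compute

$$
S(\sigma)=-\partial_n\log\sum_\sigma p_\sigma^{\,n}\,\Big|_{n=1}.
$$

From now on $n$ is the Rényi index of the line alone. In a finite system the sum is analytic in $n$, so we may approach $n=1$ from below. We write $\epsilon=2(1-n)>0$.

**The replicated partition function.**—Once $\sigma$ is given, the two sides decouple. Each has a fixed boundary condition that changes sign at domain walls $x_1<\dots<x_m$. A wall inserts a boundary Majorana fermion of dimension $1/2$ on each side [7], so the weight $\mathcal W$ of the walls follows from Wick's theorem. Following Ref. [4], we write

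$$
\sum_\sigma p_\sigma^{\,n}=\frac{Z_n}{Z_1^{\,n}},\qquad
Z_n=\sum_m\zeta^m\int_{x_1<\dots<x_m}\mathcal W^{\,n}\prod_i dx_i .\tag{5}
$$

Our physical assumption is universality: for $n$ near one, the lattice sum lies on the renormalization-group trajectory of this gas, up to local non-universal terms. A wall has dimension $n$. For $n<1$ the only short-distance divergences are then proportional to the length of the cut, and we move them into the boundary law.

In three geometries there is a coordinate $y$ along the line in which

$$
\mathcal W=\det(\mu+M)\prod_i\frac{dy_i}{dx_i},\qquad
M_{ij}=\frac1{2\sinh(y_{ij}/2)},\quad M_{ii}=0,\tag{6}
$$

with $y_{ij}=y_i-y_j$.

*(a) Middle cut, fixed external spins.* Map the rectangle to a strip of width $2\pi$, with the cut as its center line. Then $dy=4\,dx/r$. Each half is a strip of width $\pi$ and contributes $\operatorname{Pf}M$, so $\mu=0$.

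*(b) Middle cut, free external spins.* The fermion is now in the Ramond sector, with propagator $\frac12\coth(y_{ij}/2)$ and mean $1/\sqrt2$. For either parity of $m$, the squared Pfaffian is the determinant of the matrix with diagonal $\frac12$ and off-diagonal entries

$$
\tfrac12\coth(y_{ij}/2)+\tfrac12=e^{y_{ij}/2}M_{ij}.
$$

The exponential is removed by conjugation, so $\mu=1/2$.

*(c) A segment $[0,\ell]$ in the plane.* With $y=\log[x/(\ell-x)]$, its complement is a strip of width $2\pi$ with walls on both edges. The propagator is $1/[4\sinh(y_{ij}/4)]$ along an edge and $1/[4\cosh(y_{ij}/4)]$ across the strip. The Pfaffian equals the determinant of the sum of these two matrices. That sum has diagonal $\frac14$ and off-diagonal entries $e^{y_{ij}/4}M_{ij}$, so $\mu=1/4$.

In each case, (5) becomes a gas on the $y$ axis with weight $\det(\mu+M)^n$. Its fugacity per pair of walls is

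$$
z=\zeta^2R^{\epsilon},\qquad R=dx/dy.\tag{7}
$$

Let $P$ be its pressure, that is, $\log Z_n$ per unit $y$ at constant $z$.

At $n=1$, $\det(\mu+M)$ is the correlator $\langle\prod_iJ(y_i)\rangle$ of the current of a complex fermion. This current is Gaussian, with mean $\mu$ and covariance $M_{ij}^2$. The gas is thus the exactly marginal perturbation $\exp(\theta\int J)$, which generates the line of Ising defects [4,8]. Contact terms make $\theta$ a nontrivial function of $z$, independent of $\mu$.

Since $\int_a^\infty dy/[4\sinh^2(y/2)]=1/a-1/2+O(a)$, the pressure is

$$
P=\theta\mu-\frac{\theta^2}{2}-\frac\epsilon2D(\mu)+O(\epsilon^2).\tag{8}
$$

The last term defines $D$.

Two spins on the line reverse the sign of $\theta$ between them, so their correlation decays with exponent $4\theta^2$. At $n=1$ the sum over $\sigma$ must restore the bulk exponent $1/4$. The lattice model therefore sits at $\theta=1/4$ [4].

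Let $z_*$ be the corresponding fugacity. Then (7) reads $z=z_*(R/\xi_0)^\epsilon$ for some microscopic length $\xi_0$. Define

$$
\nu=z\,\frac{d\theta}{dz}\Big|_{z_*}.\tag{9}
$$

To first order in $\epsilon$, the variation of $z$ along the line acts by linear response. The entropy is $\log Z_1+2\partial_\epsilon\log Z_n$ at $\epsilon=0$. Apart from the boundary law and a constant from the two ends, this gives

$$
S=\int dy\left[\frac\mu4-\frac1{32}-D(\mu)+2\nu\Big(\mu-\frac14\Big)\log\frac R{\xi_0}\right].\tag{10}
$$

**Shape dependence at the critical point.**—For the middle cut, $R=r/4$ and $\mu-\frac14=\kappa/4$. The constant terms in the bracket of (10) can be absorbed by rescaling $\xi_0$. This leaves

$$
S=2\kappa\nu\int_{r>\xi}\frac{dx}{r}\log\frac r\xi+\text{const}.\tag{11}
$$

The combination (4) has the same form, with another $\xi$.

Now move the cut off center. The logarithm of the cutoff still comes only from the flow of the marginal coupling, $d\theta/d\log R=\epsilon\nu$. Its coefficient is therefore $2\nu\int\langle J\rangle\,dx$, with the average taken at $\theta=1/4$.

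At this point there is no defect and $J$ is the bulk energy density. Its mean in any simply connected domain is proportional to $1/r$ [9]. The middle cut fixes the normalization, because there

$$
\langle J\rangle\,dx=\partial_\theta P\,dy=\kappa\,dx/r .
$$

Near its ends, every horizontal cut has the same local geometry as the middle one, up to powers of $x/L_x$. Thus (11) holds for all $L_A$, up to a finite function of the shape.

Write $\Lambda=\log(L_x/\xi)+\Phi$, where $\Phi$ is finite. Near each end, $r$ is twice the distance to the side. The integral in (11) therefore equals

$$
\Lambda\log\frac{L_x}\xi-\frac12\log^2\frac{L_x}\xi+O(1)=\frac{\Lambda^2}2+O(1),
$$

which gives (1).

To make this explicit, note that the Weierstrass function with periods $2L_x$ and $2iL_y$ maps the rectangle to a half-plane. Hence $r=2|\operatorname{Im}\wp|/|\wp'|$. The addition formula turns this into $r^{-2}=\wp(2x)-\wp(2iL_A)$. The leading dependence on the position of the cut is

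$$
\mathcal G_1(L_A)-\mathcal G_1(L_y/2)=2\kappa\nu\log L_x\int_0^{L_x}\!dx\left[\sqrt{\wp(2x)-\wp(2iL_A)}-\sqrt{\wp(2x)-\wp(iL_y)}\right]+O(1).\tag{12}
$$

It has no adjustable parameter, and it exceeds the shape dependence at $n>1$ by a factor $\log L_x$.

For the middle cut, $r=(L_x/K)\operatorname{sn}(2Kx/L_x)$. Let $t$ be hyperbolic length from the center, so $dt=2\,dx/r$, and put $\gamma=\operatorname{artanh}k$. Then

$$
\operatorname{sn}^{-2}=1+k'^2\sinh^2t=k'^2\cosh(t+\gamma)\cosh(t-\gamma).
$$

The range $r>\xi$ is $|t|<\Lambda$, with $\Lambda=\log[2L_x/(k'K\xi)]$. On it,

$$
\log\frac r\xi=\Lambda-\frac12\sum_\pm\log[2\cosh(t\pm\gamma)].
$$

Each logarithm on the right integrates to $\Lambda^2+\gamma^2+\pi^2/12+o(1)$. Inserting this in (11) gives (3).

**Extracting the amplitude.**—It remains to find $\theta(z)$. The matrix $M$ is the Lax matrix of the hyperbolic Calogero model with all momenta set to zero. We adapt to this locus the matrix description of that model [10], and Spohn's method for its thermodynamics [11].

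Take $m=2N$, $X=\operatorname{diag}(e^{y_i})$ and $v_i=e^{y_i/2}$. Then

$$
[X,M]+X=vv^T.\tag{13}
$$

Conversely, let $X$ be positive symmetric, $M$ antisymmetric and $v$ real. Diagonalizing $X$ shows that each solution of (13) is $O(m)$-equivalent to exactly one ordered set of walls. We evaluate the invariant measure

$$
(\det X)^{-1/2}\,\delta\big([X,M]+X-vv^T\big)\,dX\,dM\,dv
$$

in two frames.

First diagonalize $X$. Its Vandermonde factor cancels against the off-diagonal delta functions, and the diagonal ones give $(\det X)^{-1/2}$. The measure becomes $\prod_i dy_i$.

Next bring $M$ to block form, with eigenvalues $i\alpha_a$, where $\alpha_a=\pm\lambda_j$. Let $q_j$ be the squared length of $v$ in the $j$th invariant plane. In the complex eigenbasis, (13) gives

$$
X_{ab}=\frac{v_a\bar v_b}{1+i(\alpha_b-\alpha_a)},
$$

which is positive definite. Define

$$
V(\lambda)=\log(1+\lambda^{-2}),\qquad
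E=\prod_{i<j}e^{-V(\lambda_i-\lambda_j)-V(\lambda_i+\lambda_j)}.
$$

Cauchy's determinant then gives

$$
\operatorname{tr}X=\sum_jq_j,\qquad
\det X=E^2\prod_j\frac{q_j^2\lambda_j^2}{1+4\lambda_j^2}.
$$

The Jacobian of $dM$ is $\prod_{i<j}(\lambda_i^2-\lambda_j^2)^2$. The map $X\mapsto[X,M]+X$ has eigenvalues $1+i(\alpha_a+\alpha_b)$ with $a\le b$. The ratio of the two Jacobians is $E/\prod_j(1+4\lambda_j^2)$.

The factor $E$ cancels against $(\det X)^{-1/2}$, and so

$$
\prod_{i=1}^{2N}dy_i=\prod_{j=1}^N\frac{dq_j}{q_j}\,\frac{d\lambda_j}{\lambda_j\sqrt{\lambda_j^2+1/4}} .\tag{14}
$$

Both the $y_i$ and the $\lambda_j$ are ordered here. We fixed the constant by taking $N$ widely separated pairs, for which $\lambda_j=1/[2\sinh(d_j/2)]$ with $d_j$ the size of a pair.

To obtain the pressure, confine the walls by the weight $(\det X)^se^{-\operatorname{tr}X}$. For $s\to0$ this describes a gas on $y<0$ with slowly varying fugacity $ze^{2sy}$. Therefore

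$$
2s\log Z_n\to\int_0^zP(z')\,\frac{dz'}{z'}.
$$

The $q_j$ integrals can be done exactly, and each gives $\Gamma(2s)\simeq1/(2s)$. Since $\det(\mu+M)=\prod_j(\mu^2+\lambda_j^2)$, what remains is a gas of the $\lambda_j$. Its interaction is $E^{2s}$ and its one-body weight is $w/(2s)$, where

$$
w(\lambda)=\frac{z\,(\mu^2+\lambda^2)^n}{\lambda\sqrt{\lambda^2+1/4}}.
$$

Odd $m$ adds one zero eigenvalue and a factor of order at most $\Gamma(s)$, which does not affect the limit.

The density of this gas is of order $1/s$ and its coupling is of order $s$, so the saddle point is exact as $s\to0$. Write the density as $g/(2s)$ and extend $g$ to an even function. Then $2s\log Z_n$ tends to the maximum of

$$
F[g]=\int_0^\infty g\left[1+\log\frac wg-\frac12V*g\right]d\lambda .
$$

The Fourier transform of $V$ is $2\pi(1-e^{-|\tau|})/|\tau|>0$, so $F$ is strictly concave. Its maximizer obeys

$$
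\log g=\log w-V*g,\tag{15}
$$

and the pressure is $z\partial_zF=\int_0^\infty g\,d\lambda$.

Where $g$ varies slowly, $V*g\simeq2\pi g$, and (15) is solved by $g=W(2\pi w)/2\pi$. At large $\lambda$ this gives

$$
g_0(\lambda)=\frac{W(2\pi z\lambda^{-\epsilon})}{2\pi}.
$$

By (7), $g_0$ depends only on $\lambda/R$. With a cutoff $\lambda<R/a$ its integral is proportional to $R$, and so it belongs to the boundary law. The pressure in (8) is thus

$$
P=\int_0^\infty(g-g_0)\,d\lambda .\tag{16}
$$

According to (8), $\theta$ is the limit of $P/\mu$ at $\epsilon=0$ as $\mu\to\infty$. In this limit $w$ varies on the scale $\mu$, so the local solution becomes exact. Setting $\lambda=\mu\cot\varphi$ gives $w\to z/\cos^2\varphi$. With $W_0=W(2\pi z)$, an integration by parts gives

$$
\theta(z)=\frac1{2\pi}\int_0^\infty(\omega-W_0)\,d(\cot\varphi)
=\frac1{2\pi}\int_{W_0}^\infty\cot\varphi\,d\omega
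=\frac1\pi\int_0^{\pi/2}\frac{\omega\,d\varphi}{1+\omega}.\tag{17}
$$

This increases from $0$ to $1/2$, so $\theta=1/4$ has a unique solution. Using $z\partial_z\omega=\omega/(1+\omega)$ in (9) yields (2).

**A segment in the bulk.**—Now let $A$ be a segment of $\ell$ spins and $B$ the rest of the plane. Given $B$, the spins of $A$ form a chain in local fields. Its mean entropy is linear in $\ell$ up to $O(1)$, so $I_1$ has the same logarithm as $S(A)$.

Here $\mu=1/4$, and the last term of (10) vanishes. The range of $y$ has length $2\log\ell+O(1)$. Therefore

$$
\mathcal G_1=\frac{b_1}8\log\ell+O(1),\qquad b_1=\frac12-16\,D(1/4).
$$

To find $D$, we expand the maximum of $F$ to first order in $\epsilon$, with the local part due to $g_0$ subtracted. At $n=1$, let $\rho=z\partial_zg$. Differentiating (15) gives the linear equation and limiting value

$$
\rho=g\,(1-V*\rho),\qquad \rho_\infty(z)=\frac{W_0}{2\pi(1+W_0)}.\tag{18}
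$$

There are two contributions.

The first comes from $\log\lambda\ll1/\epsilon$. By stationarity only the explicit change of $w$ matters there, and it gives

$$
-\frac\epsilon2\int_0^\infty\big[g\log(\mu^2+\lambda^2)-g(\infty)\log\lambda^2\big]\,d\lambda .
$$

The second comes from $\log\lambda\sim1/\epsilon$, where $g\simeq g_0$. The interaction in $F$ differs from its local approximation by

$$
\frac18\iint_{\mathbb R^2}V(\lambda-\lambda')\,[g(\lambda)-g(\lambda')]^2\,d\lambda\,d\lambda' .
$$

In this range $V\simeq(\lambda-\lambda')^{-2}$, and

$$
g(\lambda)-g(\lambda')\simeq-\epsilon\,\rho_\infty(z|\lambda|^{-\epsilon})\log|\lambda/\lambda'| .
$$

Since $\int_{\mathbb R}\log^2|t|\,dt/(t-1)^2=\pi^2$, the double integral contributes

$$
\frac{\pi^2\epsilon^2}4\int_1^\infty\rho_\infty(z\lambda^{-\epsilon})^2\,\frac{d\lambda}\lambda
=\frac{\pi^2\epsilon}4\int_0^z\rho_\infty(z')^2\,\frac{dz'}{z'} .
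$$

This is of first order in $\epsilon$, and would be missed by differentiating under the integral sign.

Applying $z\partial_z$ to the sum of the two contributions gives $-\epsilon D/2$. We conclude that

$$
b_1=\frac12+\frac{2W_0^2}{(1+W_0)^2}-16\int_0^\infty\Big[\rho(\lambda)\log\Big(\lambda^2+\frac1{16}\Big)-\rho_\infty\log\lambda^2\Big]d\lambda .\tag{19}
$$

Here $g$ and $\rho$ solve (15) and (18) with $n=1$, $\mu=1/4$ and $z=z_*$. No free parameter remains.

**Comparing theory to numerics.**—We compare with published results only. Substituting $\omega=W_0+u^2$ in (17) gives

$$
\theta=\frac1{2\pi}\int_{-\infty}^\infty\left[\frac{e^{u^2}-1}{u^2}+\frac{e^{u^2}}{W_0}\right]^{-1/2}du .
$$

A trapezoidal sum with step $1/2$ needs about a dozen distinct terms and can be done by hand. The condition $\theta=1/4$ gives

$$
W_0=0.54548,\qquad z_*=0.14979,\qquad \nu=0.05869 .
$$

The open quantum chain measured in the transverse-field basis is dual to an infinite strip with fixed external spins, so $\kappa=-1$. By (11), each end contributes

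$$
-\frac\nu2\log^2L=-0.029345\,\log^2L .
$$

Stéphan traced the squared logarithm to the corners of this geometry and extracted $b'=-0.02934(5)$ [3]. The agreement in sign and in all quoted digits tests both the universality assumption and the solution (17).

Weak coupling gives two further checks. Expanding (17),

$$
z\,\frac{d\theta}{dz}=\frac\theta2\big(1-2\sqrt3\,\pi\theta^2+\dots\big).
$$

The gradient formula [12] requires this to be proportional to the $\theta$ derivative of the ring entropy. In our notation, the series of Ref. [4] for that entropy is $\log2-\pi^2\theta^2+\sqrt3\,\pi^3\theta^4+\dots$, and it is.

Next take $\mu=\theta$ small. The density $\rho$ then has weight $\theta^2/2$ at $\lambda\ll\mu$, and is close to $z\lambda/\sqrt{\lambda^2+1/4}$ at $\lambda\gg\mu$. This gives $D\simeq\theta^2\log\theta+\theta^2$, so the coefficient of $\log\ell$ is

$$
\theta^2-2D\simeq-\theta^2\log\theta^2-\theta^2 .
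$$

At $\theta=1/4$ this equals $\frac14\log2-\frac1{16}$, the leading term of Ref. [5].

We have no closed-form solution of (15), and report no numerical one. The value of $b_1$ in Ref. [3] corresponds to $0.01681$ for the integral in (19), which provides a sharp test.

**Conclusion.**—At the Shannon point, the Ising GMI is governed by the slow flow of a marginal defect along the cut. The Dedekind functions of $n>1$ are replaced by the squared hyperbolic length of the cut, and the central charge by the number $\nu$. Equations (3) and (12), and the change of sign between free and fixed external spins, are predictions that can be checked on the lattice.

The finite part of $\mathcal G_1$ for an off-center cut remains open. It involves two different Pfaffians, so the weight is no longer a function of one Lax matrix. The Shannon point of the 3-state Potts model is also open, since its domain walls are not marginal at $n=1$.

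**References**

[1] J.-M. Stéphan, S. Inglis, P. Fendley and R. G. Melko, Phys. Rev. Lett. **112**, 127204 (2014); arXiv:1312.3954.

[2] J.-M. Stéphan, G. Misguich and V. Pasquier, Phys. Rev. B **82**, 125455 (2010).

[3] J.-M. Stéphan, Phys. Rev. B **90**, 045424 (2014); arXiv:1403.6157.

[4] K. Khanna, S. Murciano and R. Vasseur, arXiv:2610.13802.

[5] M. A. Rajabpour, arXiv:2610.08591.

[6] J. Wilms, M. Troyer and F. Verstraete, J. Stat. Mech. (2011) P10011; H. W. Lau and P. Grassberger, Phys. Rev. E **87**, 022128 (2013).

[7] J. L. Cardy, Nucl. Phys. B **324**, 581 (1989); T. W. Burkhardt and I. Guim, Phys. Rev. B **47**, 14306 (1993).

[8] M. Oshikawa and I. Affleck, Nucl. Phys. B **495**, 533 (1997).

[9] C. Hongler and S. Smirnov, Acta Math. **211**, 191 (2013).

[10] D. Kazhdan, B. Kostant and S. Sternberg, Comm. Pure Appl. Math. **31**, 481 (1978); S. N. M. Ruijsenaars, Commun. Math. Phys. **115**, 127 (1988).

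[11] H. Spohn, *Hydrodynamic scales of integrable many-particle systems*, arXiv:2301.08504, Sec. 11.3.

[12] D. Friedan and A. Konechny, Phys. Rev. Lett. **93**, 030402 (2004).
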